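# Multifractal spectra and multifractal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a typical smooth self-conformal measure on the line can be recovered from its multifractal spectrum. More precisely, we find an open and dense class of iterated function systems with probabilities, and a residual subclass, with the following property. A measure from the subclass and a measure from the class have the same spectrum if and only if, locally, they differ by a smooth change of coordinates and a smooth density. The proof rests on an explicit formula for the Rényi dimensions, valid to all exponential orders as $q\to\infty$.

## 1. Introduction.

Multifractal analysis summarises a measure by a single function, its multifractal spectrum. Mijović & Olsen [MiOl] showed that this function is given by the abscissae of convergence of a family of zeta-functions (see also [Ol]), with the longer-term aim of obtaining explicit formulas. Their programme starts from the expectation that the spectrum holds much information about the measure. This paper asks how much. We derive an explicit formula for the Rényi dimensions and use it to show that, for typical nonlinear self-conformal measures on the line, the spectrum is a complete invariant of the local smooth geometry.

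**1.1. The first ingredient: self-conformal measures.** Let $X=[0,1]$. A *system* is a list $\mathcal S=(S_i,p_i)_{i=1,\dots,N}$ with $N\ge2$ such that:

1. the maps $S_i:X\to(0,1)$ are $C^\infty$, satisfy $0<|S_i'|<1$, and have pairwise disjoint images;
2. the weights $p_i:X\to(0,1)$ are $C^\infty$ and $\sum_ip_i=1$.

There is a unique non-empty compact set $K$ and a unique probability measure $\mu$ with
$$K=\bigcup_iS_iK,\qquad \mu=\sum_i(S_i)_*(p_i\mu).$$
Constant weights give self-conformal measures as in [MiOl], and variable weights give Gibbs measures of smooth potentials. For a word $w=i_1\dots i_n$ we put $|w|=n$ and $S_w=S_{i_1}\circ\dots\circ S_{i_n}$, and we define $p_w$ by the rule $p_{ww'}=(p_w\circ S_{w'})\,p_{w'}$.

**1.2. The second ingredient: multifractal spectra and Rényi dimensions.** The multifractal spectrum of $\mu$ is
$$f_\mu(\alpha)=\dim_{\mathsf H}\Big\{x\in K\ \Big|\ \lim_{r\searrow0}\frac{\log\mu(B(x,r))}{\log r}=\alpha\Big\},$$
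with $\dim_{\mathsf H}\varnothing=-\infty$. The Rényi dimensions are described by the function $\beta$ defined by
$$\lim_n\frac1n\log\sum_{|w|=n}p_w(x)^q\,|S_w'(x)|^{\beta(q)}=0. \tag{1.1}$$

**Theorem A [Ra, Pa, PeWe].** *The function $\beta$ is convex and real analytic. We have $f_\mu(\alpha)=\inf_q(\alpha q+\beta(q))$ for $\alpha\in-\beta'(\mathbb R)$, and $\beta(q)=\sup_\alpha(f_\mu(\alpha)-\alpha q)$ for all $q$.*

**1.3. Multifractal rigidity.** The spectrum is unchanged if we change coordinates, multiply the measure by a smooth density, or restrict it to a cylinder $S_wX$. This suggests the following definition.

**Definition. Smooth equivalence.** The measures $\mu$ and $\tilde\mu$ of two systems are *smoothly equivalent* if there is a $C^\infty$ embedding $H:X\to X$ and a $C^\infty$ function $\rho>0$ such that
$$H_*(\rho\mu)=\tilde\mu|_{H(X)}.$$

In this case $H(X)$ contains a cylinder of the second system, so $f_\mu=f_{\tilde\mu}$. Attempts to go in the other direction began in the physics literature [FeJePr]. Barreira, Pesin & Schmeling [BaPeSc] formulated the question mathematically, under the name *multifractal rigidity*. It is the uniqueness counterpart of the existence problem studied by Barral [Bar].

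> *Previous work:* Rigidity holds for Bernoulli measures of piecewise linear maps with two branches [BaPeSc]. Pollicott & Weiss [PoWe] proved that a typical finite range potential is determined by its free energy up to natural equivalences, and they also studied deformations. Barreira & Saraiva [BaSa] found non-rigid Markov examples. These uniqueness theorems concern finite-dimensional families, in which the pressure is governed by a matrix.

> *Present work:* We prove generic rigidity in the infinite-dimensional space of smooth systems. We know of no earlier theorem that recovers a nonlinear system from its multifractal spectrum.

Several ideas are borrowed. The leading correction to the pressure at zero temperature has been studied extensively; see [BaLeLo, KuQu]. We need all the corrections, and we obtain them from a perturbation series of a standard type. Sequences of orbits approaching a homoclinic orbit were used in [BaDeKaLe, JiXi] to extract geometry from lengths and multipliers. Lemma 4.4 is a blow-up argument in the tradition of [ShSu, BeFi]. Our locking condition is a form of the stability studied in [YuHu], and its density comes from a theorem of Contreras [Co].

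**1.4. An example illustrating the ideas: two maps.** Let $N=2$ and let the weights be constant, with $p_1$ close to $1$. Choose a coordinate in which $S_1(y)=\lambda y$, and write $g=S_2$. Put
$$\alpha_0=\frac{\log p_1}{\log|\lambda|},\qquad a=-\log p_2+\alpha_0\log|g'(0)|.$$
As $q\to\infty$, the function $\beta(q)+\alpha_0q$ is asymptotic to a multiple of $e^{-aq}$. If $g$ is affine, the later terms have exponents $2a,3a,\dots$. If $g$ is a typical nonlinear map, the exponent $2a$ splits into the sequence
$$2a+\alpha_0\log\frac{|g'(\lambda^ng(0))|}{|g'(0)|},\qquad n=0,1,2,\dots$$
So the spectrum samples $g'$. Longer words produce similar sequences, and these reveal the positions of a dense set of points of $K$. The exponents carry no labels, and the difficulty is to match them with those of a second system. For constant weights the outcome is the following special case of Theorems 2.2 and 2.3.

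**Theorem 1.1. Constant weights.** *For each positive probability vector $p$ there are sets $\mathcal G_p\subseteq\mathcal O_p$ of lists $(S_i)$ with the following properties.*

1. *$\mathcal O_p$ is open and dense in the $C^{1+\gamma}$ topology for every $0<\gamma<1$, and $\mathcal G_p$ is residual in $\mathcal O_p$ in the $C^\infty$ topology.*
2. *Let $\mu$ come from $\mathcal G_p$, and let $\tilde\mu$ come from $\mathcal O_{\tilde p}$ for any $\tilde p$ of any length. Then $f_\mu=f_{\tilde\mu}$ if and only if $\mu$ and $\tilde\mu$ are smoothly equivalent.*

Section 2 states the main results and Section 3 gives applications. The proofs occupy Sections 4–7.

## 2. Statements of main results.

**2.1. Main definitions: excursions and their actions.** A non-empty word $u$ is *unbordered* if none of its proper non-empty prefixes is also a suffix. Two occurrences of such a word cannot overlap. Every periodic sequence has an unbordered period, namely the lexicographically least rotation of its shortest period.

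Fix an unbordered word $u$. A letter of a word $w$ is *free* if it lies in no occurrence of $u$, and $\|w\|$ denotes the number of free letters. Let $\mathcal V$ be the set of non-empty words not containing $u$. Let $\mathcal W$ be the set of *excursions*
$$v_0u^{n_1}v_1\cdots u^{n_k}v_k,\qquad k\ge0,\quad v_i\in\mathcal V,\quad n_i\ge1 .$$
This representation is unique. Every word is either a power of $u$ or has the form $u^awu^b$ with $w\in\mathcal W$.

Let $o$ be the fixed point of $S_u$, and put
$$\lambda=S_u'(o),\qquad \ell=-\log|\lambda|,\qquad \alpha_0=\frac{\log p_u(o)}{\log|\lambda|},\qquad \psi_w=-\log p_w+\alpha_0\log|S_w'| .$$
Since $\psi_u(o)=0$, the limits
$$\kappa=\lim_n\lambda^{-n}(S_u^n-o),\qquad U=\lim_n\psi_{u^n}$$
exist in $C^\infty(X)$. The map $\kappa$ is a diffeomorphism onto an interval $J$ containing $0$. On $J$ we define
$$g_w=\kappa\circ S_w\circ\kappa^{-1},\qquad \ell_w=-\log|g_w'|,\qquad c_w=(\psi_w+U\circ S_w-U)\circ\kappa^{-1}.$$
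Then
$$\begin{gathered}c_{ww'}=c_w\circ g_{w'}+c_{w'},\qquad \ell_{ww'}=\ell_w\circ g_{w'}+\ell_{w'},\\ g_u(y)=\lambda y,\qquad c_u=0,\qquad\ell_u=\ell .\end{gathered}\tag{2.1}$$

**Definition. Actions.** For $w\in\mathcal W$ put
$$A(w)=c_w(0),\qquad y_w=g_w(0),\qquad E_w(y)=c_w(y)-c_w(0).$$
We call $A(w)$ the *action* of $w$. Let $\Omega$ be the countable set of sums of one or more actions, with repetitions allowed, and let $\Omega_2=\Omega+\Omega$.

Up to bounded factors, $e^{-A(w)}$ is the $\alpha_0$-dimensional density of $\mu$ at $S_wo$. We have $y_w\ne0$, because $wuu\dots$ does not begin with $u$. By (2.1), for $w,w'\in\mathcal W$ and $n\ge1$,
$$A(wu^nw')=A(w)+A(w')+E_w(\lambda^ny_{w'}). \tag{2.2}$$

**Definition. Locked and non-resonant systems.** A system is *locked* (along $u$) if there is $\varepsilon>0$ such that $A(w)\ge\varepsilon\|w\|$ for all $w\in\mathcal W$. A locked system is *non-resonant* if in addition:

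(N1) the numbers $A(w)$, $w\in\mathcal W$, are linearly independent over $\mathbb Q$;

(N2) $E_w'(0)\ne0$ for all $w\in\mathcal W$, and the numbers $\theta_w=E_w''(0)/E_w'(0)^2$ are pairwise distinct.

Locking says that the least local dimension of $\mu$ is attained, in a stable way, on one periodic orbit. Objects belonging to a second system are marked with a tilde. The second system may have a different number of maps and a different word $\tilde u$.

**2.2. First main result. An explicit formula for $\beta$.** For a compactly supported distribution $m$ on $\mathbb R$, write $\widehat m(q)=\langle m,e^{-q\,\cdot}\rangle$.

**Theorem 2.1. Explicit formula.** *Let $\mathcal S$ be locked.*

1. *For every $B>0$ there is a compactly supported distribution $m_B$, with support in $\Omega$, such that*
$$\beta(q)=-\alpha_0q+\widehat{m_B}(q)+O(e^{-Bq})\qquad\text{as }q\to\infty,$$
*and*
$$m_B=\frac1\ell\sum_{w\in\mathcal W}\delta_{A(w)}\qquad\text{on the open set }(-\infty,B)\setminus\Omega_2 .$$
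2. *If $\tilde{\mathcal S}$ is locked and $f_\mu=f_{\tilde\mu}$, then $\alpha_0=\tilde\alpha_0$ and $\Omega=\tilde\Omega$. Moreover, for $a\in\Omega\setminus\Omega_2$,*
$$\frac{\#\{w\mid A(w)=a\}}{\ell}=\frac{\#\{\tilde w\mid\tilde A(\tilde w)=a\}}{\tilde\ell}.$$

Theorem 2.1 is proved in Section 5.

**2.3. Second main result. The spectrum determines the measure.**

**Theorem 2.2. Multifractal rigidity.** *Let $\mathcal S$ be non-resonant and let $\tilde{\mathcal S}$ be locked. Then $f_\mu=f_{\tilde\mu}$ if and only if $\mu$ and $\tilde\mu$ are smoothly equivalent.*

Theorem 2.2 is proved in Section 6.

**2.4. Third main result. The hypotheses are typical.** The Hölder topology below is that of $C^{1+\gamma}$ for the maps and $C^\gamma$ for the weights, where $0<\gamma<1$ is arbitrary.

**Theorem 2.3. Typicality.**

1. *The systems locked along a given word $u$ form an open set in the Hölder topology.*
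2. *Locked systems are dense in the Hölder topology. A system with constant weights can be approximated by locked systems with the same weights.*
3. *Fix the weights. Among the lists $(S_i)$ giving locked systems, those giving non-resonant systems are residual in the $C^\infty$ topology.*

Theorem 2.3 is proved in Section 7. We do not know whether locked systems are dense in the $C^\infty$ topology, or whether Theorem 2.2 holds when $\tilde{\mathcal S}$ is not locked. By part (1), it does apply to every $\tilde{\mathcal S}$ in a neighbourhood of $\mathcal S$.

## 3. Applications: zeta-functions, biased measures and deformations.

**3.1. Multifractal zeta-functions.** For constant weights, let $\zeta_\alpha(s;r)$ be the sum of $\sup_K|S_w'|^s$ over the words $w$ with $|\log p_w/\log\operatorname{diam}S_wK-\alpha|\le r$. By [MiOl, Theorem 3.1], its abscissa of convergence tends to $f_\mu(\alpha)$ as $r\searrow0$.

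**Corollary 3.1.** *Let $\mathcal S$ be non-resonant and $\tilde{\mathcal S}$ locked, both with constant weights. If the limiting abscissae of their zeta-functions are finite and equal for all $\alpha$ in some non-degenerate interval, then $\mu$ and $\tilde\mu$ are smoothly equivalent.*

*Proof.* By Theorem A, the functions $\beta$ and $\tilde\beta$ agree on an interval. They are analytic, so they agree everywhere, and hence so do the spectra. Now apply Theorem 2.2. □

**3.2. Biased measures.** For constant weights and $u=1$ we have $c_i=-\log p_i-\alpha_0\ell_i$, and $A(w)$ is a sum of $\|w\|$ values of the functions $c_i$ with $i\ne1$. The functions $\ell_i$ do not depend on the weights. Hence every list $(S_i)$ is locked once $p_1$ is close enough to $1$.

**3.3. Self-similar measures.** Non-resonance cannot be omitted from Theorem 2.2. Take three maps $x\mapsto rx+b_i$ with constant weights $p_1>p_2,p_3$. This system is locked, and its spectrum does not depend on the $b_i$. The gaps of $K$ have lengths $d_1r^n$ and $d_2r^n$.

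Suppose two such systems are smoothly equivalent. Applying $H$ to the two first-level gaps of $S_1^nK$ and letting $n\to\infty$ shows that $d_1/d_2$ lies in the discrete set $r^{\mathbb Z}\{1,\tilde d_1/\tilde d_2,\tilde d_2/\tilde d_1\}$. So uncountably many inequivalent measures share one spectrum.

**3.4. Deformations.** Along paths of systems we obtain a global conjugacy, under a hypothesis that is open in the $C^\infty$ topology.

**Theorem 3.2.** *Let $\mathcal S$ be locked, with $E_e'(0)\ne0$ for some $e\in\mathcal W$. Let $(\mathcal S^\tau)$ be a $C^\infty$-continuous path of systems with $\mathcal S^0=\mathcal S$ and constant spectrum. Then for small $\tau$ there is a $C^\infty$ diffeomorphism $h$ between the convex hulls of $K$ and $K^\tau$ such that $h\circ S_i=S_i^\tau\circ h$ on $K$ and $h_*\mu=\mu^\tau$.*

*Proof.* For small $\tau$, the system $\mathcal S^\tau$ is locked along $u$ and $(E_e^\tau)'(0)\ne0$. By Theorem 2.1, $A^\tau(w)$ lies in the countable set $\Omega$. It is continuous in $\tau$, and therefore constant.

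Letting $n\to\infty$ in (2.2) for the words $eu^nw$ gives $\lambda^\tau=\lambda$ and $y_w^\tau=dy_w$, where $d=E_e'(0)/(E_e^\tau)'(0)$. Hence $g_w^\tau(0)=dg_w(0)$ and $c_w^\tau(0)=c_w(0)$ for all words $w$. The points $g_w(0)$ are dense in the perfect set $\kappa K$. Using (2.1), we get on this set
$$g_i^\tau(dy)=dg_i(y),\qquad\ell_i^\tau(dy)=\ell_i(y),\qquad c_i^\tau(dy)=c_i(y).$$
Thus $h=(\kappa^\tau)^{-1}\circ(d\kappa)$ conjugates the maps on $K$, and $p_i^\tau\circ h=p_i\,(\phi\circ S_i)/\phi$ on $K$ for some continuous $\phi>0$. Summing over $i$ gives $\phi=\sum_ip_i\,\phi\circ S_i$, so $\phi$ is constant by the maximum principle. The weights therefore correspond under $h$, and so do the measures. □

## 4. Preliminary results.

This section contains four lemmas. The letter $C$ denotes constants depending only on the systems, and $\asymp$ denotes equality up to such constants.

**Lemma 4.1.** *The following hold uniformly over all words $w$.*

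1. *The derivatives of each positive order of $S_w$, $\log|S_w'|$ and $\log p_w$ are bounded. We have $\mu|_{S_wX}=(S_w)_*(p_w\mu)$, $\mu(S_wX)\asymp p_w$ and $|S_wX|\asymp|S_w'|$.*
2. *If $x\in S_wK$, then $B(x,|S_wX|/C)\subseteq S_wX$, and $\mu(B(x,L|S_wX|))\le C_L\,\mu(S_wX)$ for each $L$.*

*If $\mathcal S$ is locked and $\nu=\kappa_*\mu$, then also:*

3. *The functions $g_w$, $c_w$ and $\ell_w$ are $C$-Lipschitz. We have $\varepsilon\|w\|\le c_w(0)\le C\|w\|$ and $-C\le\ell_w\le C(1+|w|)$.*
4. *We have $\nu(g_wJ)\asymp|g_wJ|^{\alpha_0}e^{-c_w(0)}$, and $\nu(B(g_w(0),\delta))\ge\delta^{\alpha_0}e^{-c_w(0)}/C$ for $0<\delta\le1$.*

*Proof.* Part (1) is the usual bounded distortion estimate.

The inclusion in (2) holds because $K$ is at positive distance from $\partial X$. The second statement follows by applying this inclusion to $w$ with a bounded number of final letters removed.

Part (3) follows from (1) and (2.1), since $c_{u^awu^b}(0)=A(w)$ for $w\in\mathcal W$.

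The first statement in (4) follows from (1). For the second, let $w'$ be the shortest prefix of $wuu\dots$ with $|g_{w'}J|\le\delta$. Then $g_w(0)\in g_{w'}J$ and $|g_{w'}J|\asymp\delta$. Writing $wu^n=w'w''$, we have
$$c_w(0)=c_{w'}(g_{w''}(0))+c_{w''}(0)\ge c_{w'}(0)-C.$$
Now apply the first statement to $w'$. □

**Lemma 4.2.** *Let $\mathcal S$ be locked. Every sequence of distinct excursions with bounded actions has a subsequence of the form*
$$w_1u^{n_1}w_2\cdots u^{n_{r-1}}w_r,$$
*where $r\ge2$ and $w_i\in\mathcal W$ are fixed and all $n_i\to\infty$. Along it the actions converge to $\sum_iA(w_i)$.*

*Consequently $\Omega$ and $\Omega_2$ are closed, and a compact set disjoint from $\Omega_2$ contains the actions of only finitely many excursions.*

*Proof.* The number of free letters is bounded. We may therefore assume that the list $(v_0,\dots,v_k)$ is fixed and that each exponent is constant or tends to infinity. At least one exponent tends to infinity, since the words are distinct. The limit follows from (2.2) and Lemma 4.1(3). The remaining assertions follow because a bounded sum of actions has a bounded number of terms. □

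**Lemma 4.3.** *If $m$ is a compactly supported distribution and $\widehat m(q)=O(e^{-Bq})$ as $q\to+\infty$, then $\operatorname{supp}m\subseteq[B,\infty)$.*

*Proof.* For large $M$, the function $e^{Bq}\widehat m(q)(1+q)^{-M}$ has exponential type in $\operatorname{Re}q\ge0$. It is bounded on the imaginary axis and on the positive real axis. By the Phragmén–Lindelöf principle in the two quadrants, it is bounded in the half-plane. The Paley–Wiener–Schwartz theorem gives the conclusion. □

**Lemma 4.4.** *Let $\phi$ be a $C^\infty$ diffeomorphism between open subintervals of $X$. If $\phi_*\mu$ and $\tilde\mu$ are not mutually singular, then $\mu$ and $\tilde\mu$ are smoothly equivalent.*

*Proof.* By the Lebesgue differentiation theorem there are $x\in K$ and $\rho_0>0$ such that $\phi(x)\in\tilde K$ and
$$|\phi_*\mu-\rho_0\tilde\mu|\big(B(\phi(x),\delta)\big)=o\big(\tilde\mu(B(\phi(x),\delta))\big)\qquad\text{as }\delta\searrow0. \tag{4.1}$$
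For large $n$, let $w$ be the prefix of length $n$ of the coding of $x$. Let $\tilde w$ be the longest prefix of the coding of $\phi(x)$ with $\phi(S_wX)\subseteq\tilde S_{\tilde w}X$. By maximality and Lemma 4.1(2), $|\tilde S_{\tilde w}X|\asymp|S_wX|$. Put
$$H_n=\tilde S_{\tilde w}^{-1}\circ\phi\circ S_w,\qquad \rho_n=\frac{p_w}{\rho_0\,\tilde p_{\tilde w}\circ H_n}.$$
Then $|H_n'|$ is bounded above and away from $0$. Lemma 4.1(1) and the identity
$$\log|H_n'|=\log|S_w'|+\log|\phi'|\circ S_w-\log|\tilde S_{\tilde w}'|\circ H_n$$
show inductively that the derivatives of each order of $H_n$ are bounded. The same then holds for the derivatives of positive order of $\log\rho_n$.

Pull (4.1) back by $\tilde S_{\tilde w}$, divide by $\rho_0\tilde p_{\tilde w}$, and use Lemma 4.1(2). This gives
$$(H_n)_*(\rho_n\mu)-\tilde\mu|_{H_n(X)}\to0\qquad\text{in total variation.}$$
The interval $H_n(X)$ contains a ball of fixed radius about the point $H_n(S_w^{-1}x)\in\tilde K$, so its $\tilde\mu$-measure is bounded below. Hence $\log\rho_n$ is bounded. Along a subsequence, $H_n\to H$ and $\rho_n\to\rho>0$ in $C^\infty$. As $\tilde\mu$ has no atoms, $H_*(\rho\mu)=\tilde\mu|_{H(X)}$. □

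## 5. Proof of Theorem 2.1.

Throughout this section $q$ is large, and we write
$$t=\beta(q)+\alpha_0q,\qquad z=e^{-t\ell},\qquad W_w=e^{-qc_w-t\ell_w}.$$
We first derive an exact equation for $t$, and then expand it.

*Claim 1. We have $0\le t\le Ce^{-\varepsilon q}$.*

*Proof of Claim 1.* The summand in (1.1) equals $e^{-q\psi_w}|S_w'|^t$. Considering the words $u^n$ gives $t\ge0$. By Lemma 4.1(3), $\psi_w\ge\varepsilon\|w\|-C$. A word of length $n$ is determined by the positions and values of its free letters, so
$$\sum_{|w|=n}e^{-q\varepsilon\|w\|}\le(1+Ne^{-\varepsilon q})^n.$$
Hence $1\le r^t(1+Ne^{-\varepsilon q})$, where $r=\max_i\sup|S_i'|<1$. This proves Claim 1.

For Lipschitz functions $h$ on $J$, define
$$Vh=\sum_{v\in\mathcal V}W_{uv}\cdot h\circ g_{uv},\qquad Rh(y)=\sum_{n\ge0}z^n\big(h(\lambda^ny)-h(0)\big).$$
The first series converges uniformly for large $q$, by Lemma 4.1(3).

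*Claim 2. We have $z<1$. There is a function $F$ on $J$, with supremum and Lipschitz constant at most $e^{C_0q}$ for a constant $C_0$, such that for every $M\ge1$,*
$$1-z=\sum_{k=0}^{M-1}V(RV)^k1(0)+V(RV)^MF(0). \tag{5.1}$$

*Proof of Claim 2.* By the Ruelle–Perron–Frobenius theorem there is $f>0$ on $X$ with
$$f=\sum_ip_i^q|S_i'|^{\beta(q)}f\circ S_i,$$
and with $\log f$ having Lipschitz constant at most $Cq$. Let $F$ be $(fe^{qU}|\kappa'|^{-t})\circ\kappa^{-1}$, normalised so that $F(0)=1$. Then $F$ satisfies the stated bounds, and $F=\sum_iW_i\cdot F\circ g_i$.

For fixed $y$, the numbers $W_w(y)F(g_w(y))/F(y)$ are the probabilities of a random word that grows to the left. Each letter has conditional probability bounded below, so $u$ appears almost surely. At its first appearance the word is $u$ or $uv$ with $v\in\mathcal V$. All these words are first appearances, because $u$ is unbordered. Therefore
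$$F(y)=zF(\lambda y)+VF(y).$$
Taking $y=0$ gives $1-z=VF(0)>0$. Subtracting this and iterating gives $F=1+RVF$. Repeated substitution into $1-z=VF(0)$ gives (5.1). This proves Claim 2.

Next we write out the terms of (5.1). A *configuration* consists of $k\ge0$ and blocks
$$b_0=uv_0,\qquad b_i=u^{n_i}v_i\quad(1\le i\le k),$$
with $v_i\in\mathcal V$ and $n_i\ge1$. Put $s=\sum_i|v_i|$ and $n=\max_in_i$, with $n=0$ if $k=0$.

For $Z\subseteq\{1,\dots,k\}$, cut the word $b_0\cdots b_k$ in front of each $b_i$ with $i\in Z$. Call the pieces $w_0,\dots,w_{|Z|}$, from left to right, and put
$$a_Z=\sum_jc_{w_j}(0),\qquad l_Z=\sum_j\ell_{w_j}(0),\qquad x_Z=g_{w_0}(0).$$
By (2.1),
$$VRh(y)=\sum_bW_b(y)\big(h(g_b(y))-h(0)\big),$$
where $b$ runs over the words $u^jv$ with $j\ge1$ and $v\in\mathcal V$. Since $V(RV)^k=(VR)^kV$, it follows that
$$V(RV)^kh(0)=\sum_{b_0,\dots,b_k}\ \sum_Z(-1)^{|Z|}e^{-qa_Z-tl_Z}h(x_Z). \tag{5.2}$$
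The rearrangement is legitimate because $z<1$. Note that $a_\varnothing=A(v_0u^{n_1}v_1\cdots u^{n_k}v_k)$, while $a_Z\in\Omega_2$ for $Z\ne\varnothing$.

*Claim 3. Let $\|\Theta\|$ denote the supremum plus the Lipschitz constant of a function $\Theta(a,l,x)$ on the region*
$$a\ge\varepsilon s,\qquad -C_k\le l\le C_k(s+n),\qquad x\in J.$$
*For a suitable constant $C_k$, every configuration satisfies*
$$\Big|\sum_Z(-1)^{|Z|}\Theta(a_Z,l_Z,x_Z)\Big|\le C_k|\lambda|^n\|\Theta\|. \tag{5.3}$$

*Proof of Claim 3.* All points $(a_Z,l_Z,x_Z)$ lie in the region, by Lemma 4.1(3). This settles the case $k=0$. Otherwise choose $i$ with $n_i=n$, and pair each $Z$ not containing $i$ with $Z\cup\{i\}$. The extra cut splits a piece $w'w''$ in which $w''$ begins with $u^n$. Its only effect is that $c_{w'}$, $\ell_{w'}$ and $g_{w'}$ are evaluated at $0$ instead of at $g_{w''}(0)\in\lambda^nJ$. These functions are $C$-Lipschitz. This proves Claim 3.

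*Proof of Theorem 2.1(1).* Fix $B$, and choose $M$ with $\varepsilon M\ge B+C_0+1$. For given $k$, there are at most $(2N)^s$ lists $(v_i)$ of total length $s$, and at most $(n+1)^k$ lists $(n_i)$ with maximum $n$.

Apply (5.3) with $\Theta=e^{-qa-tl}h(x)$, where $h=1$ or $h=F$. The total contribution to (5.1) of the configurations with $s>M$ is at most
$$C_M\,q\,e^{C_0q}\sum_{s>M}(2Ne^{-\varepsilon q})^s=O(e^{-Bq}).$$
This includes the whole of the last term of (5.1), because $s\ge k+1$.

For the configurations with $s\le M$, replace $e^{-tl}$ by its Taylor polynomial of degree $M-1$. The remainder $\Theta$ satisfies $\|\Theta\|\le C_M\,q\,t^M(1+n)^M$. By (5.3) and Claim 1, the total error is $O(e^{-Bq})$. Thus
$$1-e^{-t\ell}=\sum_{j=0}^{M-1}t^j\,\widehat{\sigma_j}(q)+O(e^{-Bq}), \tag{5.4}$$
where
$$\sigma_j=\sum_{\substack{\text{configurations}\\ s\le M}}\ \sum_Z(-1)^{|Z|}\frac{(-l_Z)^j}{j!}\,\delta_{a_Z}.$$
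By (5.3), this series defines a distribution of order at most $1$, and $\widehat{\sigma_j}(q)=O(qe^{-\varepsilon q})$. Its support is a compact subset of $\Omega$, by Lemmas 4.1(3) and 4.2.

Off $\Omega_2$, only the terms with $Z=\varnothing$ contribute. Configurations correspond bijectively to excursions, and $A(w)<B$ implies $\|w\|\le M$. Hence
$$\sigma_0=\sum_{w\in\mathcal W}\delta_{A(w)}\qquad\text{on }(-\infty,B)\setminus\Omega_2. \tag{5.5}$$

Expanding the left side of (5.4), we obtain
$$t=\ell^{-1}\widehat{\sigma_0}+Q(t,\widehat{\sigma_1},\dots,\widehat{\sigma_{M-1}})+O(e^{-Bq}),$$
where $Q$ is a polynomial whose monomials all have degree at least $2$. Substitute this equation into itself repeatedly. Each substitution raises the least degree of the monomials containing $t$, and monomials of degree at least $M$ are $O(e^{-Bq})$. After $M$ steps,
$$t=\ell^{-1}\widehat{\sigma_0}+Q^*(\widehat{\sigma_0},\dots,\widehat{\sigma_{M-1}})+O(e^{-Bq}),$$
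where again all monomials of $Q^*$ have degree at least $2$.

Let $m_B=\ell^{-1}\sigma_0+Q^*(\sigma_0,\dots,\sigma_{M-1})$, with products read as convolutions. The second summand is supported in $\Omega_2$. Part (1) now follows from (5.5). □

*Proof of Theorem 2.1(2).* By Theorem A, $\beta=\tilde\beta$. Hence $\alpha_0=-\lim_{q\to\infty}\beta(q)/q=\tilde\alpha_0$. By part (1) and Lemma 4.3, $m_B=\tilde m_B$ on $(-\infty,B)$ for every $B$.

Every $a\in\Omega\setminus\Omega_2$ is an action, and for $B>a$ it is an isolated atom of $m_B$ with positive mass. So $a\in\operatorname{supp}\tilde m_B\subseteq\tilde\Omega$. All elements of $\Omega$ are at least $\varepsilon$, so each of them is a finite sum of elements of $\Omega\setminus\Omega_2$. Therefore $\Omega\subseteq\tilde\Omega$.

By symmetry $\Omega=\tilde\Omega$, and so $\Omega_2=\tilde\Omega_2$. Comparing the masses of the atoms completes the proof. □

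## 6. Proof of Theorem 2.2.

We noted in Section 1.3 that smoothly equivalent measures have the same spectrum. Assume conversely that $f_\mu=f_{\tilde\mu}$.

Call $\tilde w\in\tilde{\mathcal W}$ a *partner* of $w\in\mathcal W$ if $\tilde A(\tilde w)=A(w)$. By (N1), the actions $A(w)$ are distinct and lie outside $\Omega_2$. By Theorem 2.1(2), every $w$ has exactly $k=\tilde\ell/\ell$ partners. In particular $k$ is a positive integer, and both $\lambda$ and $\tilde\lambda$ belong to the group
$$\Gamma=\{\pm|\lambda|^n\mid n\in\mathbb Z\},$$
which is discrete in $\mathbb R\setminus\{0\}$.

*Claim 1. Let $e,w\in\mathcal W$. There are $\tilde w_1,\tilde w_2\in\tilde{\mathcal W}$, one a partner of $e$ and the other a partner of $w$, with the following properties.*

1. *The Taylor series of $\tilde E_{\tilde w_1}$ at $0$ has a first non-zero term $b\eta^j$, and*
$$y_w\in\frac{b}{E_e'(0)}\,\tilde y_{\tilde w_2}^{\,j}\,\Gamma .$$
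2. *The coefficient of $\eta^{2j}$ in this series is $\frac12\theta_eb^2$.*

*Proof of Claim 1.* For each $n\ge1$ choose a partner of $eu^nw$. These partners are distinct, and by (2.2) their actions tend to $A(e)+A(w)$.

By Lemma 4.2, every subsequence of them has a further subsequence of the form $\tilde w_1\tilde u^{m_1}\cdots\tilde w_r$, with $r\ge2$ and
$$\sum_i\tilde A(\tilde w_i)=A(e)+A(w).$$
Each $\tilde A(\tilde w_i)$ lies in $\tilde\Omega=\Omega$. So (N1) forces $r=2$, with one of $\tilde w_1,\tilde w_2$ a partner of $e$ and the other a partner of $w$. There are finitely many such pairs. Hence, for all large $n$, the chosen partner is $\tilde w_1\tilde u^m\tilde w_2$ for one of these pairs, and $m\to\infty$ with $n$. By (2.2),
$$E_e(\lambda^ny_w)=\tilde E_{\tilde w_1}(\tilde\lambda^m\tilde y_{\tilde w_2}). \tag{6.1}$$

Fix a pair that occurs for a set of $n$ of positive upper density, and consider only these $n$. Distinct $n$ give distinct $m$, so $m/n$ does not tend to $0$. By (N2), the left side of (6.1) is comparable to $|\lambda|^n$ in absolute value. Thus $\tilde E_{\tilde w_1}$ cannot vanish to infinite order at $0$. Let $b\eta^j$ be its leading term, and put
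$$\xi=E_e'(0)\lambda^ny_w,\qquad \eta=\tilde\lambda^m\tilde y_{\tilde w_2}.$$
By (6.1), $\xi/(b\eta^j)\to1$. This quotient lies in a fixed coset of $\Gamma$, so it equals $1$ for large $n$. This proves (1).

Substituting $\xi=b\eta^j$ into (6.1) gives
$$\tilde E_{\tilde w_1}(\eta)=b\eta^j+\tfrac12\theta_eb^2\eta^{2j}+O(|\eta|^{3j})$$
along a sequence of non-zero $\eta$ tending to $0$. Comparison with the Taylor series gives (2). This proves Claim 1.

Claim 1 does not say which of $\tilde w_1$ and $\tilde w_2$ is the partner of $w$. This ambiguity reflects the invariance of $\beta$ under reversal of time, and condition (N2) removes it.

*Claim 2. There is a finite family $\mathcal H$ of maps $\eta\mapsto d\eta^j$, with $d\ne0$ and $j\ge1$, such that every $w\in\mathcal W$ has a partner $\tilde w$ with $y_w=h(\tilde y_{\tilde w})$ for some $h\in\mathcal H$.*

*Proof of Claim 2.* Fix distinct excursions $e_0,\dots,e_k$. Given $w$, apply Claim 1 to each pair $(e_i,w)$. By Claim 1(2), the word $\tilde w_1$ determines $\theta_{e_i}$. These $k+1$ numbers are distinct, so we obtain $k+1$ distinct words $\tilde w_1$.

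Only $k$ words are partners of $w$. So for some $i$, the word $\tilde w_1$ is a partner of $e_i$, and $\tilde w=\tilde w_2$ is a partner of $w$. In Claim 1(1), the numbers $j$ and $b/E_{e_i}'(0)$ then come from a finite list that does not depend on $w$.

The sequence $wuu\dots$ does not begin with $u$, so $y_w$ lies in one of the intervals $g_vJ$ with $|v|=|u|$ and $v\ne u$. These form a compact subset of $\mathbb R\setminus\{0\}$, and the same applies to $\tilde y_{\tilde w}$. Hence only finitely many elements of $\Gamma$ can occur in Claim 1(1). This proves Claim 2.

*Claim 3. Let $\nu=\kappa_*\mu$, $\tilde\nu=\tilde\kappa_*\tilde\mu$ and $\sigma=\sum_{h\in\mathcal H}h_*\tilde\nu$. Then $\nu$ and $\sigma$ are not mutually singular.*

*Proof of Claim 3.* Fix a word $v\ne u$ with $|v|=|u|$. Let $y\in g_v(\kappa K)$, let $w$ be a long prefix of its coding, and put $\delta=|g_wJ|$. Removing the final copies of $u$ from $w$ leaves an excursion $w^\circ$, with $y_{w^\circ}=g_w(0)$ and $A(w^\circ)=c_w(0)$. Choose $\tilde w$ and $h$ for $w^\circ$ as in Claim 2.

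The maps in $\mathcal H$ are Lipschitz on $\tilde J$, and $|y-g_w(0)|\le\delta$. Using Lemma 4.1(4) for both systems, and then Lemma 4.1(2), we get
$$\begin{aligned}\sigma(B(y,2\delta))&\ge\tilde\nu\big(B(\tilde y_{\tilde w},\delta/C)\big)\\&\ge C^{-1}\delta^{\alpha_0}e^{-A(w^\circ)}\\&\ge C^{-1}\nu(g_wJ)\\&\ge C^{-1}\nu(B(y,2\delta)),\end{aligned}$$
where $C$ changes from line to line. This holds for arbitrarily small $\delta$ at every point of a set of positive $\nu$-measure. If $\nu$ and $\sigma$ were singular, then $\sigma(B(y,\delta))/\nu(B(y,\delta))$ would tend to $0$ for $\nu$-almost all $y$. This proves Claim 3.

By Claim 3, there is $h\in\mathcal H$, and a half-line $(0,\infty)$ or $(-\infty,0)$, such that $\nu$ is not singular with respect to the image under $h$ of the restriction of $\tilde\nu$ to that half-line. On the half-line, $h$ is a diffeomorphism. So $\phi=\tilde\kappa^{-1}\circ h^{-1}\circ\kappa$, defined on a suitable open interval, satisfies the hypothesis of Lemma 4.4. Hence $\mu$ and $\tilde\mu$ are smoothly equivalent. □

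## 7. Proof of Theorem 2.3.

The function $U$, the actions $A(w)=\psi_w(o)+U(S_wo)$ and the locking condition also make sense when the maps are only $C^{1+\gamma}$ and the weights only $C^\gamma$. We prove part (1) in this larger class.

*Proof of Theorem 2.3(1).* Put $\hat\psi_w=\psi_w+U\circ S_w-U$. Since $\hat\psi_u=0$, the action $A(w)$ is the sum of $\hat\psi_i(S_vo)$ over the free letters $i$ of $w$, where $v$ is the part of $w$ to the right of that letter.

The functions $\hat\psi_i$ depend continuously on the system in the supremum norm. The points $S_vo$ depend continuously on it, uniformly in $v$. So a small perturbation changes every $A(w)$ by at most $\frac\varepsilon2\|w\|$. □

For part (2) we use the following result.

**Theorem B [Co].** *Let $T$ be an expanding map of a compact metric space. For an open and dense set of Lipschitz functions $\Psi$, the minimum of $\int\Psi\,dm$ over $T$-invariant probability measures $m$ is attained by a single measure, which is supported on a periodic orbit.*

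*Proof of Theorem 2.3(2).* Define $T:K\to K$ and $\Phi,\Lambda:K\to\mathbb R$ by
$$T(S_ix)=x,\qquad \Phi(S_ix)=\log p_i(x),\qquad \Lambda(S_ix)=\log|S_i'(x)|.$$
Let $\alpha_*>0$ be the minimum of $\int\Phi\,dm/\int\Lambda\,dm$ over invariant measures. Then $\Psi=\alpha_*\Lambda-\Phi$ has minimal average $0$.

By Theorem B, after adding a small constant, there is an arbitrarily small Lipschitz function $\eta_0$ such that $\Psi+\eta_0$ has minimal average $0$, attained on a periodic orbit. Let $u$ be an unbordered period of this orbit, and put
$$\eta=\eta_0+\varepsilon\big(1-|u|\,\mathbf 1_{S_uK}\big).$$
For small $\varepsilon>0$, this function is also small in the Lipschitz norm. The sum of $\Psi+\eta$ around the orbit with period $u$ is $0$. Around the orbit with period $u^nw$, where $n\ge1$ and $w\in\mathcal W$, it is at least $\varepsilon\|w\|$.

We now realise $\Lambda+\eta/\alpha_*$ by a nearby system. Extend each $\eta_i=\eta\circ S_i/\alpha_*$ to a small Lipschitz function on $X$, and define $\eta_w$ by $\eta_{ww'}=\eta_w\circ S_{w'}+\eta_{w'}$. Let $G=X\setminus\bigcup_iS_iX$. The sets $S_wG$, including the one for the empty word, partition $X\setminus K$, and $\sum_{|w|=n}|S_wX|$ decays exponentially. Define
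$$\varrho(S_wx)=e^{\eta_w(x)}\quad(x\in G),\qquad h(x)=\frac{\int_0^x\varrho}{\int_0^1\varrho}.$$
For each fixed real $r$, we have $\varrho^r\to1$ in $L^1$ as $\eta\to0$. Thus $h$ is a homeomorphism of $X$ that tends uniformly to the identity. For $r>0$ and any interval $I$, Hölder's inequality gives
$$|I|\le\Big(\int_I\varrho\Big)^{r/(r+1)}\Big(\int_X\varrho^{-r}\Big)^{1/(r+1)}.$$
So $h^{-1}$ is bounded in $C^{\gamma'}$ for any fixed $\gamma'\in(\gamma,1)$ once $\eta$ is small.

Put $\bar S_i=h\circ S_i\circ h^{-1}$ and $\bar p_i=p_i\circ h^{-1}$. Since $\varrho\circ S_i=e^{\eta_i}\varrho$ almost everywhere, we have
$$\bar S_i'=(e^{\eta_i}S_i')\circ h^{-1}.$$
The new system is bounded in $C^{1+\gamma'}\times C^{\gamma'}$, and it converges to $\mathcal S$ in $C^1\times C^0$ as $\eta\to0$. By interpolation, it converges in $C^{1+\gamma}\times C^\gamma$.

The exponent $\alpha_0$ of the new system along $u$ equals $\alpha_*$. Its action $\bar A(w)$ is the limit, as $n\to\infty$, of the sums of $\Psi+\eta$ around the orbits with period $u^nw$. So $\bar A(w)\ge\varepsilon\|w\|$, and the new system is locked.

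Finally, approximate it in $C^{1+\gamma}\times C^\gamma$ by a smooth system and apply part (1). Constant weights are unchanged throughout. □

*Proof of Theorem 2.3(3).* Fix $u$, and consider the open set of lists $(S_i)$ locked along $u$. The numbers $A(w)$, $E_w'(0)$ and $E_w''(0)$ depend continuously on the maps in $C^\infty$. So (N1) and (N2) are countably many open conditions, each involving a finite set $\mathcal F\subset\mathcal W$. By Baire's theorem, it suffices to show that each of them is dense.

Read the letters of $\dots uuw$ from right to left as $i_0,i_1,\dots$. Put $x_0=x$ and $x_{j+1}=S_{i_j}x_j$. Then
$$c_w(\kappa x)=-U(x)+\sum_{j\ge0}\psi_{i_j}(x_j), \tag{7.1}$$
where the series is summed in blocks corresponding to the copies of $u$. Call the sequence $(x_j)$ with $x=o$ the *itinerary* of $w$. It accumulates only on the periodic orbit of $o$. By (7.1), the numbers $A(w)$, $E_w'(0)$ and $E_w''(0)$ depend only on the germs of the system along this itinerary and this periodic orbit.

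Let $w\in\mathcal F$, choose $n>\max_{w'\in\mathcal F}|w'|$, and put $x_*=S_{u^nw}o$. Codings are unique, and so is the decomposition of a sequence into copies of $u$ and free letters. Hence $x_*$ occurs exactly once in the itinerary of $w$. It occurs neither in the itinerary of another member of $\mathcal F$ nor in the periodic orbit. It is therefore isolated from all these other points.

Let $i$ be the last letter of $u$. Perturb $S_i$ in a small neighbourhood of $x_*$, keeping $S_i(x_*)$ fixed. This does not affect $\alpha_0$, or the three numbers attached to any other member of $\mathcal F$. Since $\psi_i=-\log p_i+\alpha_0\log|S_i'|$ and $\alpha_0>0$, formula (7.1) shows the following.

- Changing $S_i'(x_*)$ changes $A(w)$.
- Changing $S_i''(x_*)$, with $S_i'(x_*)$ fixed, changes $E_w'(0)$.
- Changing $S_i'''(x_*)$, with the lower derivatives fixed, changes $E_w''(0)$ and leaves $E_w'(0)$ fixed.

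These perturbations can be arbitrarily small in $C^\infty$. They destroy, respectively, a given rational relation between actions, an equality $E_w'(0)=0$, and an equality $\theta_w=\theta_{w'}$. This completes the proof. □

## References

[BaDeKaLe] P. Bálint, J. De Simoi, V. Kaloshin & M. Leguil, *Marked length spectrum, homoclinic orbits and the geometry of open dispersing billiards*, Comm. Math. Phys. 374 (2020).

[BaLeLo] A. Baraviera, R. Leplaideur & A. O. Lopes, *Ergodic optimization, zero temperature limits and the max-plus algebra*, IMPA, 2013.

[BaPeSc] L. Barreira, Ya. Pesin & J. Schmeling, *On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity*, Chaos 7 (1997).

[Bar] J. Barral, *Inverse problems in multifractal analysis*, arXiv:1311.3895.

[BaSa] L. Barreira & V. Saraiva, *Multifractal nonrigidity of topological Markov chains*, J. Stat. Phys. 130 (2008).

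[BeFi] T. Bedford & A. Fisher, *Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets*, Ergodic Theory Dynam. Systems 17 (1997).

[Co] G. Contreras, *Ground states are generically a periodic orbit*, Invent. Math. 205 (2016).

[FeJePr] M. Feigenbaum, M. Jensen & I. Procaccia, *Time ordering and the thermodynamics of strange sets: theory and experimental tests*, Phys. Rev. Lett. 57 (1986).

[JiXi] Z. Ji & J. Xie, *Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics*, Forum Math. Pi 11 (2023).

[KuQu] T. Kucherenko & A. Quas, *Asymptotic behavior of the pressure function for Hölder potentials*.

[MiOl] V. Mijović & L. Olsen, *Multifractal spectra and multifractal zeta-functions*, arXiv:1307.5009.

[Ol] L. Olsen, *Fine and coarse multifractal zeta-functions: on the multifractal formalism for multifractal zeta-functions*, arXiv:1411.5677.

[Pa] N. Patzschke, *Self-conformal multifractal measures*, Adv. in Appl. Math. 19 (1997).

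[PeWe] Ya. Pesin & H. Weiss, *A multifractal analysis of equilibrium measures for conformal expanding maps and Moran-like geometric constructions*, J. Stat. Phys. 86 (1997).

[PoWe] M. Pollicott & H. Weiss, *Free energy as a dynamical invariant (or can you hear the shape of a potential?)*, Comm. Math. Phys. 240 (2003).

[Ra] D. Rand, *The singularity spectrum $f(\alpha)$ for cookie-cutters*, Ergodic Theory Dynam. Systems 9 (1989).

[ShSu] M. Shub & D. Sullivan, *Expanding endomorphisms of the circle revisited*, Ergodic Theory Dynam. Systems 5 (1985).

[YuHu] G. Yuan & B. Hunt, *Optimal orbits of hyperbolic systems*, Nonlinearity 12 (1999).
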